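\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\G}{\mathbf G}
\newcommand{\K}{\mathbf K}
\newcommand{\T}{\mathbf T}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}

\title{Separable Webs from the Eigenvalues of a Single Killing Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a metric of any signature, we construct the separable web of the geodesic
Hamilton--Jacobi equation from one characteristic Killing tensor. Near a generic
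point each foliation is obtained with at most two quadratures, and two are
sometimes necessary. For a generic St\"ackel system no integration is needed: the
coordinates are given by ratios of Wronskians built from the eigenvalues. If $p$ of
the $n$ Killing tensors are known, derivatives of order $n-p$ suffice for such a
system, and this order is optimal. The case $p=n$ is the method of Chanu and
Rastelli. We treat orthogonal separation, general separation with null coordinates,
and conformal separation, and we apply the results to questions of Benenti and of
Konyaev, Kress and Matveev.
\end{abstract}

\section{Introduction}

The geodesic Hamilton--Jacobi equation of an $n$-dimensional metric $\G$ separates
in orthogonal coordinates exactly when there is a \emph{characteristic tensor},
that is, a Killing two-tensor $\K$ with simple eigenvalues
$\lambda^1,\dots,\lambda^n$ and normal eigenvectors \cite{KM,Ben16}. This criterion
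delivers the coordinate foliations $S^i$ only as Pfaffian equations $\theta^i=0$,
where the $\theta^i$ are the eigenforms of $\K$. Jacobi's method needs first
integrals of these equations, and an integrable Pfaffian equation cannot in general
be solved by quadratures. On a surface there is a shortcut: $\lambda^2$ is constant
on the leaves of $S^1$, and $\lambda^1$ on those of $S^2$.

Chanu and Rastelli \cite{CR} extended this shortcut to all dimensions and
signatures, and to non-orthogonal and conformal separation. They take a full basis
of the space $\cK$ of Killing tensors attached to the web and form ratios of minors
of its matrix of eigenvalues. For each foliation, either one of these ratios is a
coordinate, or all are constant. In the second case the foliation has a symmetry
and the ratios give no equation for it.

A full basis is a strong requirement. If only $\K$ is known, the other tensors must
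be found by integrating a linear system of partial differential equations. Methods
that avoid this exist for L-systems \cite{Ben16,GT} and for spaces of constant
curvature \cite{WR,HMS,RM,BKM22}, and they rely on the special structure of those
cases. The recent description of St\"ackel systems of arbitrary Segre type
\cite{BKM26} again starts from all $n$ integrals. Benenti \cite[Section~6]{Ben16}
asked whether a basis of $\cK$ can be built from $\K$ by a coordinate-independent
algebraic procedure. Konyaev, Kress and Matveev \cite{KKM} gave a test for a
$(1,1)$-tensor to be characteristic for some metric. They raised the problem of
finding that metric when the diagonalizing coordinates are unknown.

Here we remove both restrictions of \cite{CR}: one tensor is enough, and no
foliation is left out. We prove the following.
\begin{enumerate}\itemsep=0pt
\item In all three kinds of separation, each foliation is obtained near a generic
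point by algebraic operations, differentiations and $0$, $1$ or $2$ quadratures.
This number is the dimension of a symmetry algebra of the corresponding row of the
St\"ackel matrix (Theorem~\ref{t:main}).
\item If that row has non-zero Wronskian, a separable coordinate for $\G$ is
\[
t_i=\lambda^i+\frac{\det(\one,x',\dots,x^{(n-2)})}{\det(x,x',\dots,x^{(n-2)})},
\qquad x=\Big(\frac1{\lambda^j-\lambda^i}\Big)_{j\ne i},
\]
where $\one=(1,\dots,1)$ and primes are derivatives along the $i$-th eigenvector
(Theorem~\ref{t:wr}).
\item Neither the order of differentiation nor the number of quadratures can be
lowered in general (Theorems~\ref{t:order} and~\ref{t:two}).
\item One characteristic tensor makes an orthogonal St\"ackel system integrable by
quadratures. For generic systems the problems of \cite{Ben16} and \cite{KKM} are
solved with no integration (Corollaries~\ref{c:ben} and~\ref{c:kkm}).
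\end{enumerate}

The fact that ratios of entries in one row of a St\"ackel matrix depend on one
coordinate is the basis of \cite{CR}. We add that the \emph{derivatives} of a row
can be computed from $\K$, so that they can replace the missing tensors. To extract
invariants we normalize a linear differential equation in the manner of Wilczynski
\cite{Wil}. Integration in two steps through a closed form $\eta$ with
$d\theta=\theta\wedge\eta$ is the standard mechanism for transversely affine
foliations; see \cite{Sin}. What has to be shown is that such an $\eta$ can always
be computed.

Section~\ref{s:back} recalls the facts we use, and Section~\ref{s:method} states
the method. The proofs are given for orthogonal webs in Section~\ref{s:orth}, for
general separation in Section~\ref{s:gen} and for conformal separation in
Section~\ref{s:conf}. Each of these last four sections closes with an example.

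\section{Characteristic tensors and St\"ackel rows}\label{s:back}

All objects are real and smooth, all statements are local, and repeated indices are
not summed. The contravariant metric $\G=(g^{ij})$ has any signature. An eigenform
$\theta$ of a symmetric contravariant tensor $\T$, with eigenvalue $\rho$,
satisfies $\T(\theta)=\rho\,\G(\theta)$. A \emph{coordinate for} a foliation is a
function with non-zero differential that is constant on the leaves.

\begin{theorem}[\cite{Eis,KM}; see {\cite[Sections 2, 3, 5]{Ben16}}]\label{t:st}
Let $\K$ be a Killing tensor with simple real eigenvalues and normal eigenvectors.
Then $\G$ and $\K$ are diagonal in separable coordinates $q^1,\dots,q^n$. The
Killing tensors diagonal in these coordinates form an $n$-dimensional space $\cK$.
There are $\cK$-valued functions $\varphi_j(q^j)$, forming a basis of $\cK$ for
each $q$, such that every $\T\in\cK$, with eigenvalues $\rho^j$, satisfies
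\begin{equation}\label{e:st}
\T=\sum_j\rho^j(q)\,\gamma^j(q)\,\varphi_j(q^j),
\end{equation}
where $\gamma^j=g^{jj}$. A diagonal tensor is a Killing tensor if and only if
\begin{equation}\label{e:ke}
\partial_i\rho^j=(\rho^i-\rho^j)\,\partial_i\ln|\gamma^j|\qquad\text{for all }i,j.
\end{equation}
\end{theorem}

Equation \eqref{e:st} is an identity in the vector space $\cK$, valid for each $q$.
The components of $\varphi_j$ in a basis of $\cK$ form the $j$-th row of the
St\"ackel matrix. Thus \eqref{e:st} says that the diagonal components of the basis
tensors form the inverse matrix.

\begin{theorem}[\cite{Ben97}; see {\cite[Sections 2 and 5]{CR}}]\label{t:gen}
With any separable coordinate system are associated an Abelian algebra $\mathcal D$
of Killing vectors of dimension $n-m$, an $m$-dimensional space $\cK\ni\G$ of
Killing tensors, and standard coordinates $(q^1,\dots,q^m,q^\alpha)$ with the
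following properties.
\begin{enumerate}\itemsep=0pt
\item[(a)] The $\partial_\alpha$ form a basis of $\mathcal D$ and preserve the
elements of $\cK$.
\item[(b)] The forms $dq^1,\dots,dq^m$ are common eigenforms of $\cK$. Their
eigenvalues satisfy \eqref{e:st} and \eqref{e:ke}, with indices in $\{1,\dots,m\}$,
for nowhere vanishing functions $\gamma^j(q^1,\dots,q^m)$ and a basis
$\varphi_j(q^j)$ of $\cK$.
\item[(c)] For each $j\le m$, either $\G(dq^j)=\gamma^j\partial_j$, or $q^j$ is
\emph{null} and $\G(dq^j)=\gamma^j\sum_\alpha\vartheta_j^\alpha(q^j)\,\partial_\alpha$.
\end{enumerate}
\end{theorem}

The coordinates $q^1,\dots,q^m$, their eigenforms and their eigenvalues are called
\emph{essential}. The web consists of the foliations $S^j$ given by
$q^j=\mathrm{const}$, $j\le m$. A tensor $\K\in\cK$ is \emph{characteristic} if its
essential eigenvalues are pointwise distinct. Theorem~\ref{t:st} corresponds to
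$m=n$.

Finally, a tensor diagonal in orthogonal coordinates is a conformal Killing tensor
if and only if \cite[Theorem~6.2]{Ben16}
\begin{equation}\label{e:cke}
\partial_i(\rho^j-\rho^i)=(\rho^i-\rho^j)\,\partial_i\ln|g^{jj}|\qquad\text{for all }i,j.
\end{equation}
Conformal Killing tensors with simple real eigenvalues and normal eigenvectors
characterize orthogonal conformal separation \cite{BCR}. We call them
characteristic as well.

\section{The method of the differentiated eigenvalues}\label{s:method}

The data, given in an arbitrary chart, are linearly independent tensors
$\K_1=\K,\dots,\K_p=\G$ of $\cK$, with $\K$ characteristic and $2\le p\le m$. The
main case is $p=2$. For general separation a basis of $\mathcal D$ is also given.
For conformal separation $m=n$, and the $\K_l$ are conformal Killing tensors with
the eigenvectors of $\K$. We then require that no non-trivial constant combination
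of $\K_1,\dots,\K_{p-1}$ be proportional to $\G$.

Let $\Lambda_l$ be the $\R^m$-valued function listing the essential eigenvalues of
$\K_l$, so that $\Lambda_1=(\lambda^1,\dots,\lambda^m)$ and $\Lambda_p=\one$. Fix
an index $i$, and let $\varepsilon_i$ be the $i$-th unit vector of $\R^m$.

\medskip\noindent\textsc{Step 1. The first linear relation.}
\begin{itemize}\itemsep=0pt
\item[i)] Let $\theta$ be the $i$-th essential eigenform. If it is not null, scale
it so that $\G(\theta,\theta)=\pm1$ and put $w=2$. If it is null, expand
$\G(\theta)$ in the basis of $\mathcal D$, scale $\theta$ so that one chosen
non-zero coefficient equals $1$, and put $w=1$. Let $Y$ be a vector field with
$\theta(Y)=1$ that is annihilated by the other essential eigenforms.

\item[ii)] For $j\neq i$ put $x_j=1/(\lambda^j-\lambda^i)$ and $a_j=Yx_j/x_j$, and
put $a_i=0$. For $\R^m$-valued functions $v$ define
\begin{equation}\label{e:nabla}
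(\nabla v)^j=Yv^j+a_j(v^j-v^i),
\end{equation}
and let $v_k=\nabla^k\varepsilon_i$. By induction,
\begin{equation}\label{e:vk}
v_k^i=0,\qquad v_k^j=-\frac{Y^kx_j}{x_j}\qquad(k\ge1,\ j\ne i).
\end{equation}

\item[iii)] Let $\nu\le m-p$ be the least $k\geq0$ for which $v_k$ lies in the span
of $\Lambda_1,\dots,\Lambda_p,v_0,\dots,v_{k-1}$. Being bounded and lower
semicontinuous, $\nu$ is locally constant on an open dense set. There we have a
unique relation
\begin{equation}\label{e:rel}
v_\nu=\sum_{k<\nu}c_kv_k+\sum_lb_l\Lambda_l .
\end{equation}
\end{itemize}

\noindent\textsc{Step 2. The invariants.} In the conformal case the coefficient of
$\Lambda_p$ is discarded throughout this step.
\begin{itemize}\itemsep=0pt
\item[iv)] If $\nu\ge1$, put
\begin{equation}\label{e:eta}
N=w\nu+\tfrac12\nu(\nu-1),\qquad \kappa=c_{\nu-1}/N,\qquad
\eta=i_Yd\theta+\kappa\,\theta .
\end{equation}
Let $\tilde v_0=\varepsilon_i$ and
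$\tilde v_{k+1}=\nabla\tilde v_k-(w+k)\kappa\,\tilde v_k$. We shall see that
\begin{equation}\label{e:relJ}
\tilde v_\nu=\sum_{k\le\nu-2}J_k\tilde v_k+\sum_lb_l\Lambda_l .
\end{equation}
The \emph{relative invariants} are the $b_l$, of weight $w+\nu$, and the $J_k$, of
weight $\nu-k$. If $\nu\le1$ they are just the $b_l$.

\item[v)] If a relative invariant $J$ of weight $d$ is non-zero, put
$\mu=|J|^{1/d}$, $\hat v_0=\mu^{-w}\varepsilon_i$ and
$\hat v_{k+1}=\mu^{-1}\nabla\hat v_k$. The \emph{fundamental functions} are the
coefficients of $\hat v_\nu$ with respect to
$\hat v_0,\dots,\hat v_{\nu-1},\Lambda_1,\dots,\Lambda_p$.
\end{itemize}

Neither step involves an integration.

\begin{theorem}\label{t:main}
For orthogonal, general and conformal separation, every point of an open dense set
has a neighbourhood in which exactly one of the following holds.
\begin{itemize}\itemsep=0pt
\item[\rm I)] One of the fundamental functions is a coordinate for $S^i$.
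\item[\rm II)] The fundamental functions are defined and constant. The form
$\mu\theta$ is closed, and its primitive is a coordinate for $S^i$.
\item[\rm III)] All relative invariants vanish. Then $\nu\ge1$, the forms $\eta$
and $\exp(\int\eta)\,\theta$ are closed, and the primitive of the latter is a
coordinate for $S^i$.
\end{itemize}
The number of quadratures, respectively $0$, $1$ and $2$, is the dimension of the
algebra of row symmetries of $S^i$ (Definition~\ref{d:sym}).
\end{theorem}

\begin{remark}
For $p=m$ we have $\nu=0$, and the $b_l$ are entries of the inverse of the matrix
of eigenvalues. Their ratios are, up to sign, the fundamental functions of
\cite{CR}. Case III does not occur, and case II is the symmetric case of \cite{CR}.
\end{remark}

Generically the method reduces to one formula. Write $x=(x_j)_{j\ne i}\in\R^{m-1}$,
denote derivatives along $Y$ by primes, and put
\begin{equation}\label{e:t}
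t_i=\lambda^i+\frac{\det(\one,x',\dots,x^{(m-2)})}{\det(x,x',\dots,x^{(m-2)})},
\qquad
\beta_i=\frac{\det(x,x',\dots,x^{(m-2)})}{\det(x,\dots,x^{(m-3)},\one)} .
\end{equation}
We call $S^i$ \emph{nondegenerate} if $\det(x',\dots,x^{(m-1)})$ vanishes nowhere.
Multiplying $Y$ by a function $\zeta\neq0$ changes $x',x'',\dots$ by a triangular
matrix with diagonal $\zeta,\zeta^2,\dots$. Hence $t_i$ and nondegeneracy do not
depend on the scale of $Y$, while $\beta_i$ is multiplied by $\zeta^{m-2}$.

\begin{theorem}\label{t:wr}
For orthogonal and general separation, $S^i$ is nondegenerate if and only if the
$i$-th row of the St\"ackel matrix has non-zero Wronskian. In that case, for every
characteristic tensor $\K\in\cK$, the function $t_i$ is defined and is a coordinate
for $S^i$ on an open dense set.
\end{theorem}

\begin{example}\label{x:three}
For $m=2$, formula \eqref{e:t} reads $t_1=\lambda^2$. For $m=3$ it reads
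\[
t_1=\frac{a_2\lambda^3-a_3\lambda^2}{a_2-a_3},\qquad
a_j=\frac{Y\lambda^j}{\lambda^1-\lambda^j}.
\]
The ellipsoidal web of $\R^3$ has a characteristic tensor with eigenvalues
$q^2+q^3$, $q^1+q^3$, $q^1+q^2$. Taking $Y=\partial_1$ we get $a_j=1/(q^j-q^1)$ and
$t_1=2q^1$.
\end{example}

\section{Orthogonal webs}\label{s:orth}

In this section $m=n$ and $w=2$. We keep the letters $m$ and $w$ in the proofs of
Theorems~\ref{t:main} and~\ref{t:wr}, because these proofs rest only on the next
lemma and will be used again. Put $W=\cK$, let $P\subset W$ be the span of the
$\K_l$, and define
\[
f_j=\gamma^j\varphi_j,\qquad \iota(v)=\sum_jv^jf_j .
\]
Thus $f_j$ and $\iota(v)$ are functions on the manifold with values in the fixed
vector space $W$.

\begin{lemma}\label{l:key}
{\rm(a)} At each point $\iota\colon\R^m\to W$ is an isomorphism, and
$\iota(\Lambda_l)=\K_l$.

{\rm(b)} $\iota(\nabla v)=Y\iota(v)$ for every $v$.

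{\rm(c)} If $q$ is any coordinate for $S^i$ and $\theta=h\,dq$, then
$f_i=h^{-w}\psi(q)$ for a $W$-valued function $\psi$ of $q$ alone.
\end{lemma}

\begin{proof}
Item (a) is \eqref{e:st}. By \eqref{e:ke} we have $Y\lambda^i=0$ and
$Y\ln|\gamma^j|=Y\lambda^j/(\lambda^i-\lambda^j)=a_j$ for $j\ne i$. Since $Yq^j=0$,
this gives $Yf_j=a_jf_j$ for $j\ne i$. The sum $\sum_jf_j=\G$ is a constant element
of $W$, so $Yf_i=-\sum_{j\ne i}a_jf_j$. This proves (b). For $q=q^i$ we have
$h^2=1/|\gamma^i|$, so $\psi=\pm\varphi_i$. A change of $q$ multiplies $h$ by a
function of $q$, which proves (c).
\end{proof}

By (c), $\Psi=\psi(q)\,dq^w=f_i\,\theta^w$ is a $W$-valued differential of degree
$w$ on the local space of leaves, independent of the choice of $q$.

\begin{proposition}\label{p:row}
Where $\nu$ is constant, the vectors $\psi,\dots,\psi^{(\nu-1)}$ are independent
modulo $P$, and $\psi$ satisfies a unique \emph{row equation}
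\begin{equation}\label{e:row}
\psi^{(\nu)}=\sum_{k<\nu}C_k(q)\,\psi^{(k)}+\sum_lB_l(q)\,\K_l .
\end{equation}
Moreover
\begin{equation}\label{e:cmp}
b_l=h^{-w-\nu}B_l(q),\qquad\text{and, if }\nu\ge1,\qquad
\eta=-d\ln|h|+\frac{C_{\nu-1}(q)}N\,dq .
\end{equation}
Hence the ratios $b_l/b_{l'}$ are constant on the leaves of $S^i$, and the forms
$|b_l|^{1/(w+\nu)}\theta$, $\eta$ and $\exp(\int\eta)\,\theta$ are closed, wherever
they are defined and non-singular.
\end{proposition}

\begin{proof}
We have $Yq=1/h$. Lemma~\ref{l:key} and induction on $k$ give
\begin{equation}\label{e:tri}
\iota(v_k)=Y^kf_i=h^{-w-k}\big(\psi^{(k)}-N_k\,(Yh)\,\psi^{(k-1)}+\cdots\big),
\qquad N_k=\sum_{j=0}^{k-1}(w+j),
\end{equation}
where the dots are a combination of lower derivatives of $\psi$. So $\iota$ maps
the span of $v_0,\dots,v_k$ onto that of $\psi,\dots,\psi^{(k)}$. This gives the
independence and \eqref{e:row}. The coefficients depend on $q$ alone because they
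are unique and the vectors involved depend on $q$ alone.

Apply $\iota$ to \eqref{e:rel} and substitute \eqref{e:tri} and \eqref{e:row}. The
coefficient of $\K_l$ gives the first formula in \eqref{e:cmp}. Since $N_\nu=N$,
the coefficient of $\psi^{(\nu-1)}$ gives
\[
c_{\nu-1}=\frac{C_{\nu-1}}h-N\,Y\ln|h| .
\]
From $d\theta=d\ln|h|\wedge\theta$ we get
$i_Yd\theta=(Y\ln|h|)\,\theta-d\ln|h|$, and the second formula follows. Finally,
\begin{equation}\label{e:forms}
|b_l|^{1/(w+\nu)}\theta=\pm|B_l(q)|^{1/(w+\nu)}dq,\qquad
\exp\Big(\int\eta\Big)\theta=\mathrm{const}\cdot\exp\Big(\frac1N\int C_{\nu-1}\,dq\Big)dq,
\end{equation}
and both forms are closed.
\end{proof}

Let $\nu\ge1$, $u=\exp\int\eta$ and $ds=u\theta$. By \eqref{e:forms}, the
coordinates $q$ for which $C_{\nu-1}=0$ are exactly the affine functions of $s$. We
call them \emph{affine parameters}.

\begin{proposition}\label{p:inv}
If $\nu\geq1$, relation \eqref{e:relJ} holds, and in the affine parameter $s$
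\begin{equation}\label{e:J}
J_k=u^{\nu-k}C_k(s),\qquad b_l=u^{w+\nu}B_l(s).
\end{equation}
For every $\nu$, the form $\mu\theta$ of item {\rm v)} is closed. If
$d\tau=\mu\theta$, the fundamental functions are the coefficients of the row
equation in the coordinate $\tau$.
\end{proposition}

\begin{proof}
We have $Yu=\eta(Y)u=\kappa u$, $Ys=u$ and $f_i=u^w\psi(s)$. By induction,
$\iota(\tilde v_k)=u^{w+k}\psi^{(k)}(s)$. The row equation in $s$ has
$C_{\nu-1}=0$, so it yields \eqref{e:relJ} and \eqref{e:J}. If $C(s)$ is the
coefficient corresponding to $J$, then $\mu\theta=|C(s)|^{1/d}ds$ is closed. For
$\nu=0$ closedness is \eqref{e:forms}. For $q=\tau$ we have $h=1/\mu$ and
$\mu^{-1}Y\tau=1$. Hence $\iota(\hat v_k)=\psi^{(k)}(\tau)$, which proves the last
claim.
\end{proof}

\begin{definition}\label{d:sym}
A \emph{row symmetry} of $S^i$ is a vector field $\xi(q)\,\partial_q$ on the local
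space of leaves whose Lie derivative of $\Psi$ equals $A\Psi$, that is,
\[
\xi\psi'+w\,\xi'\psi=A\psi ,
\]
for some constant endomorphism $A$ of $W$ that vanishes on $P$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{t:main}]
Remove the points near which $\nu$ is not constant. Then remove the boundaries of
the zero sets of the relative invariants and of the differentials of the
fundamental functions. What remains is open and dense. Near each remaining point,
each of these objects vanishes either identically or nowhere. If $\nu=0$, some
$b_l$ is non-zero because $f_i\ne0$. The three alternatives now follow from
Propositions~\ref{p:row} and~\ref{p:inv}.

It remains to count the row symmetries. Let $\chi_t$ be the local flow of one of
them, so that $\chi_t^*\Psi=\exp(tA)\Psi$. In the coordinate $q\circ\chi_t$ the
coefficient of $\Psi$ is the function $\exp(-tA)\psi$. Since $\exp(-tA)$ fixes
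every $\K_l$, the row equations in $q$ and in $q\circ\chi_t$ have the same
coefficient functions.

For $\nu\ge1$ it follows that $\chi_t$ takes affine parameters to affine
parameters. So the row symmetries form a space of dimension at most two. In cases I
and II, the form $\mu\theta=\pm|C(s)|^{1/d}ds$ can be computed from the row
equation in any affine parameter, or in any coordinate if $\nu=0$. It is therefore
preserved by $\chi_t$, and the symmetry is $c\,\partial_\tau$ with $c$ constant. If
$c\ne0$, the row equation in $\tau$ is invariant under translations, so the
fundamental functions are constant. Thus the dimension is $0$ in case I and at most
$1$ in case II.

In case II put $y=\psi'(\tau)$. In case III put $y=\xi\psi'(s)+w\xi'\psi(s)$, with
$\xi$ any affine function of $s$. In both cases $y$ solves the homogeneous equation
$y^{(\nu)}=\sum_{k<\nu}C_ky^{(k)}$. In case II this is because the coefficients of
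\eqref{e:row} are constant. In case III it is because they vanish, so that $\psi$
and $y$ are polynomials of degree less than $\nu$. The vectors
$\psi,\dots,\psi^{(\nu-1)}$ are independent modulo $P$. We can therefore choose $A$
vanishing on $P$ with $A\psi^{(k)}=y^{(k)}$ at one point, for all $k<\nu$. Then
$A\psi$ solves the same homogeneous equation with the same initial data, so
$A\psi=y$. The dimension is thus $1$ in case II and $2$ in case III. In particular,
the case does not depend on the choice of $J$.
\end{proof}

\begin{remark}
The eigenvalues enter $\nabla$ only through the $a_j$. If $E_1,\dots,E_n$ is the
unit eigenframe, with dual coframe $\theta^j$ and $Y=E_i$, then
$a_j=2\theta^j([E_i,E_j])$. So Theorem~\ref{t:main} also holds with $p=1$ and
$\K_1=\G$, if just the frame is given. For instance, when the Helmholtz equation
separates in orthogonal coordinates, the Ricci tensor is diagonal in them
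\cite{Eis}. If its eigenvalues are simple, each coordinate is then obtained from
the metric alone with at most two quadratures.
\end{remark}

\begin{proposition}\label{p:nd}
The foliation $S^i$ is nondegenerate if and only if the Wronskian of $\psi$ does
not vanish. In that case, and for $p\geq2$, on an open dense set we have $\nu=m-p$
and some ratio $b_l/b_{l'}$ is a coordinate for $S^i$.
\end{proposition}

\begin{proof}
By \eqref{e:vk}, $\det(v_0,\dots,v_{m-1})$ is a non-zero multiple of
$\det(x',\dots,x^{(m-1)})$, and \eqref{e:tri} gives the first claim. A curve with
non-zero Wronskian does not stay in a proper subspace of $W$ on any interval.

Take an interval on which $\nu$ is constant, and suppose that $B=\sum_lB_l\K_l$
takes its values there in a subspace $L\subset P$. The space spanned by $L$ and
$\psi,\dots,\psi^{(\nu-1)}$ has constant dimension. By \eqref{e:row} it contains
$\psi$ and the derivatives of its generators, so it does not depend on $q$. Hence
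$\dim L+\nu=m$. The choice $L=P$ gives $\nu=m-p$, and then no smaller $L$ is
possible. Since $p\ge2$, on no interval does $B$ stay in a line, and the claim
follows from \eqref{e:cmp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:wr}]
The function $\psi$ is a non-zero multiple of $\varphi_i$, so the first claim is
part of Proposition~\ref{p:nd}. Take $p=2$. The same proof shows that on an open
dense set $\nu=m-2$, $b_1\ne0$, and $-b_2/b_1$ is a coordinate for $S^i$.

The linear map $v\mapsto\big(x_j(v^j-v^i)\big)_{j\ne i}$ has kernel $\R\one$. It
sends $\Lambda_1$ to $\one$ and $v_k$ to $-x^{(k)}$ for all $k\ge0$. Hence
$\one,x,\dots,x^{(\nu-1)}$ are independent, and \eqref{e:rel} becomes
\begin{equation}\label{e:scal}
x^{(\nu)}=\sum_{k<\nu}c_kx^{(k)}-b_1\one .
\end{equation}
Cramer's rule gives $b_1=-\beta_i$, so the denominator in $t_i$ is non-zero. For
$m\ge3$, equation \eqref{e:scal} also gives
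\[
b_1\det(\one,x',\dots,x^{(m-2)})=c_0\det(x,x',\dots,x^{(m-2)}).
\]
The $i$-th component of \eqref{e:rel} is $0=c_0+b_1\lambda^i+b_2$. Therefore
$-b_2/b_1=\lambda^i+c_0/b_1=t_i$. For $m=2$ the other component of \eqref{e:rel} is
$0=b_1\lambda^j+b_2$, and again $-b_2/b_1=t_i$.
\end{proof}

The ratios of Proposition~\ref{p:nd} involve derivatives of the $\K_l$ up to order
$n-p$. We now show that no formula valid for an open set of St\"ackel systems can
use fewer. Identify $W$ with $\R^n$ so that $\K_1,\dots,\K_p$ are the first $p$
basis vectors. By \eqref{e:st}, the $r$-jets of the components of the $\K_l$ are
functions of the $r$-jet $(\varphi_j^{(k)})_{j\le n,\,k\le r}$ of the St\"ackel
matrix. Let $\Omega$ be an open set of such jets.

\begin{theorem}\label{t:order}
{\rm(i)} Let $I$ be a smooth function of the $r$-jets of $\K_1,\dots,\K_p$. Suppose
that $I$ is constant on the leaves of $S^i$ for all St\"ackel matrices with jets in
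$\Omega$. If $r<n-p$, then $I$ is locally constant on $\Omega$.

{\rm(ii)} Let $\T$ be a diagonal tensor whose components are smooth functions of
the $r$-jets of $\K_1,\dots,\K_p$, with $r$ arbitrary. Suppose that $\T\in\cK$ for
all St\"ackel matrices with jets in $\Omega$. Then $\T$ is a combination of the
$\K_l$ with locally constant coefficients.
\end{theorem}

\begin{proof}
Let $F$ be a function on $\Omega$ whose derivative along $q^j$ vanishes for every
St\"ackel matrix:
\[
\sum_{k=0}^r\frac{\partial F}{\partial\varphi_j^{(k)}}\cdot\varphi_j^{(k+1)}=0 .
\]
The vector $\varphi_j^{(r+1)}$ is arbitrary, so
$\partial F/\partial\varphi_j^{(r)}=0$. Differentiating the identity with respect
to $\varphi_j^{(r)}$ then gives $\partial F/\partial\varphi_j^{(r-1)}=0$, and so
on. Thus $F$ is locally independent of the jet of $\varphi_j$. Also, by
\eqref{e:st}, the components of the $\K_l$ do not change when all rows are
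multiplied by $\exp(tA)$, where $A$ is any endomorphism vanishing on $P$.

(i) By the first observation, $I$ depends locally only on the jet of $\varphi_i$.
By the second,
\[
\sum_{k=0}^r\frac{\partial I}{\partial\varphi_i^{(k)}}\cdot A\varphi_i^{(k)}=0 .
\]
Since $r+1\le n-p$, the vectors $\varphi_i,\dots,\varphi_i^{(r)}$ are independent
modulo $P$ on a dense subset of $\Omega$. There their images under $A$ are
arbitrary. Hence $dI=0$.

(ii) Consider $F=\sum_jT^{jj}\varphi_j\in\R^n$. By \eqref{e:st} it does not depend
on $q$ for any St\"ackel matrix, so it is locally constant on $\Omega$. Multiplying
the rows by $\exp(tA)$ turns $F$ into $\exp(tA)F$. Hence $AF=0$ for all $A$
vanishing on $P$, that is, $F\in P$.
\end{proof}

The case $r=0$ of (i) shows that the $n$ tensors used in \cite{CR} are all needed
if no derivatives are taken.

To count quadratures we use fields of analytic functions closed under partial
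differentiation. A \emph{quadrature} adjoins a primitive of a closed one-form with
coefficients in the field, or the exponential of such a primitive. It raises the
transcendence degree by at most one. Algebraic operations do not raise it.

\begin{theorem}\label{t:two}
For every $n\ge3$ there are a Riemannian metric and a characteristic tensor, both
with rational components, with the following properties. One foliation has no
algebraic coordinate. Another has no coordinate obtainable with fewer than two
quadratures. The space $\cK$ has no basis with algebraic components.
\end{theorem}

\begin{proof}
Let $n=3$, $\mathbf Z=\partial_3\otimes\partial_3$, and
\[
\K=\partial_1\otimes\partial_1+e^{2q^1}\mathbf Z,\qquad
\G=\K+\partial_2\otimes\partial_2+e^{2q^2}\mathbf Z .
\]
The quadratic functions defined by $\K$, $\G-\K$ and $\mathbf Z$ Poisson commute,
so these tensors span $\cK$. On $y_1,y_2>0$ introduce a new chart by
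\[
q^1=y_1,\qquad q^2=y_1+\ln y_2,\qquad q^3=e^{y_1}y_3+E(y_1),\qquad
E'(y_1)=\frac{e^{y_1}}{y_1}.
\]
Then $dq^3=e^{y_1}\omega$ with $\omega=dy_3+(y_3+1/y_1)\,dy_1$. The covariant forms
of $\G$ and $\K$ are
\[
dy_1^2+\Big(dy_1+\frac{dy_2}{y_2}\Big)^2+\frac{\omega^2}{1+y_2^2},\qquad
dy_1^2+\frac{\omega^2}{(1+y_2^2)^2}.
\]
They are rational, and the eigenvalues $1$, $0$, $1/(1+y_2^2)$ of $\K$ are
distinct. The tensor $\mathbf Z=e^{-2y_1}\partial_{y_3}\otimes\partial_{y_3}$ is
not algebraic, which proves the last claim.

Let $H=F(q^3)$ be an analytic coordinate for $S^3$, and put
$M=\partial H/\partial y_3=e^{y_1}F'(q^3)$. Suppose that $R(y_1,y_2,y_3,M,H)=0$ for
a polynomial $R$. On the leaf $q^3=c$ we have $y_3=e^{-y_1}(c-E(y_1))$. So on this
leaf $y_1,y_2,y_3,M$ generate the same field as $y_1,y_2,e^{y_1},E(y_1)$. These
four functions are algebraically independent, because $E$ is not elementary, by
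Liouville's theorem \cite{Ros}. Hence $R(\,\cdot\,,F(c))$ is the zero polynomial
for infinitely many values $F(c)$, and $R=0$. Every differential field containing
$\R(y_1,y_2,y_3)$ and $H$ therefore has transcendence degree at least two over
$\R(y_1,y_2,y_3)$. So two quadratures are needed.

On a leaf of $S^2$ we have $y_2=\mathrm{const}\cdot e^{-y_1}$, so $y_1,y_2,y_3$ are
algebraically independent there. The same argument shows that no coordinate for
$S^2$ is algebraic.

For $n>3$, take the product with a Euclidean space and let $\K$ have the constant
eigenvalues $2,3,\dots$ on it.
\end{proof}

In this example the rows are $\varphi_1=\K-e^{2q^1}\mathbf Z$,
$\varphi_2=\G-\K-e^{2q^2}\mathbf Z$ and $\varphi_3=\mathbf Z$. So $S^2$ is in case
II and $S^3$ is in case III, and the method attains the minimum for both.

\begin{corollary}\label{c:ben}
Let $\G$ and one characteristic tensor be given. Near a generic point, a St\"ackel
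matrix, a basis of $\cK$ and a complete integral of the Hamilton--Jacobi equation
are obtained by differentiations, algebraic operations, quadratures and the
inversion of a coordinate map.

If every foliation is in case {\rm I}, for instance if every foliation is
nondegenerate, the basis of $\cK$ requires no quadrature. If in addition $\G$ and
$\K$ have algebraic components, so do all elements of $\cK$.
\end{corollary}

\begin{proof}
Theorem~\ref{t:main} gives separable coordinates, and with them
$g^{jj}=\G(dq^j,dq^j)$. We now use the classical device of restriction to
coordinate lines. Choose a point $o$ with $q(o)=0$. Let $o_i(z)$ be the point with
$q^i=z$ and all other coordinates zero. By \eqref{e:st}, the vector
$\sum_jg^{jj}\varphi_j$ takes the same value at $o$ and at $o_i(z)$. Hence in the
basis $\varphi_1(0),\dots,\varphi_n(0)$ the St\"ackel matrix is
\[
S_{ij}(z)=\frac{g^{jj}(o)-(1-\delta_{ij})\,g^{jj}(o_i(z))}{g^{ii}(o_i(z))}.
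\]
Its inverse gives a basis of $\cK$. The function
$\sum_i\int\big(\sum_jS_{ij}(q^i)\,\alpha_j\big)^{1/2}dq^i$, with constants
$\alpha_j>0$, is a complete integral. In case I the coordinates are algebraic
expressions in the derivatives of $\G$ and $\K$. Algebraic functions are closed
under differentiation, composition and local inversion, which proves the last
claim.
\end{proof}

The answer to Benenti's question thus depends on the operations allowed. For
generic systems it is yes, if one allows differentiation, elimination and the
choice of a point. By Theorem~\ref{t:order}(ii), for $n\geq3$ no general formula in
$\G$, $\K$ and their derivatives at a single point can replace this procedure. By
Theorem~\ref{t:two}, there are systems for which no algebraic procedure exists.

\begin{corollary}\label{c:kkm}
Let $\K$ be a $(1,1)$-tensor that is characteristic for some unknown metric, and
let $Y_1,\dots,Y_n$ be any frame of eigenvectors. Suppose that every foliation is
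nondegenerate, which is a condition on $\K$ alone. Then on an open dense set the
$t_i$ are diagonalizing coordinates, and the metrics for which $\K$ is
characteristic are locally exactly
\[
\G=\sum_iF_i(t_i)\,\frac{\beta_i}{(Y_it_i)^n}\,Y_i\otimes Y_i ,
\]
where the $F_i$ are arbitrary nowhere vanishing functions of one variable.
\end{corollary}

\begin{proof}
Each summand is independent of the scale of $Y_i$. Take any admissible metric and
let the $Y_i$ be its unit eigenvectors, so that $\G=\sum_i\pm Y_i\otimes Y_i$.
Apply \eqref{e:cmp} with $q=t_i$, $h=1/Y_it_i$ and $w+\nu=n$. It gives
$\beta_i(Y_it_i)^{-n}=-B_1(t_i)\ne0$. So $\G$ has the stated form. Conversely,
equations \eqref{e:ke} do not change when each $g^{jj}$ is multiplied by a function
of $q^j$.
\end{proof}

Some hypothesis is needed here. Any two transversal foliations of the plane carry a
tensor with constant distinct eigenvalues. By \eqref{e:ke}, finding a metric for it
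amounts to finding integrating factors for both foliations.

\begin{example}
Consider an L-system whose L-tensor has independent eigenvalues $q^j$. Then
$g^{jj}=F_j(q^j)/\prod_{k\ne j}(q^j-q^k)$. A basis of $\cK$ is
$\T_0=\G,\dots,\T_{n-1}$, where the $j$-th eigenvalue of $\T_a$ is the $a$-th
elementary symmetric polynomial in the $q^k$, $k\ne j$ \cite{Ben16,CR}. The rows
\[
\varphi_i(z)=\frac1{F_i(z)}\sum_a(-1)^az^{n-1-a}\,\T_a
\]
have non-zero Wronskian. Let $\K=\sum_ak_a\T_a$ be any characteristic tensor. By
\eqref{e:row}, $\K-t_i\G$ lies in the span of
$\varphi_i,\dots,\varphi_i^{(n-2)}$ at $z=q^i$. The linear form
$\T_a\mapsto\binom{n-1}a(q^i)^a$ sends $\varphi_i(z)$ to $(z-q^i)^{n-1}/F_i(z)$, so
it annihilates this span. Therefore
\[
t_i=\sum_a\binom{n-1}a\,k_a\,(q^i)^a ,
\]
in agreement with Example~\ref{x:three}.
\end{example}

\section{Non-orthogonal webs and null coordinates}\label{s:gen}

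We now work in the setting of Theorem~\ref{t:gen}. The annihilator of $\mathcal D$
is spanned by $dq^1,\dots,dq^m$, and $\K$ acts on it with simple eigenvalues. So
the essential eigenforms are found from $\mathcal D$ and $\K$ by linear algebra.
The new feature is that a null eigenform has no unit multiple. Its normalization by
a Killing vector turns the row into a differential of degree one.

\begin{proposition}
Lemma~\ref{l:key} holds for general separation, with $w$ as in item {\rm i)}. Hence
Theorems~\ref{t:main} and~\ref{t:wr} hold as well.
\end{proposition}

\begin{proof}
We have $Yq^j=0$ for the essential indices $j\ne i$. The functions $\lambda^j$ and
$\gamma^j$ do not depend on the $q^\alpha$. So (a) and (b) follow from \eqref{e:st}
and \eqref{e:ke} as before. If $q^i$ is not null, then $\G(dq^i,dq^i)=\gamma^i$,
and (c) also follows as before.

Let $q^i$ be null. After a linear change of the $q^\alpha$, the given basis of
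$\mathcal D$ is $(\partial_\alpha)$. Suppose the coefficient of $\partial_\alpha$
in $\G(\theta)$ has been set equal to $1$. By Theorem~\ref{t:gen}(c),
$\theta=h\,dq^i$ with $h=1/(\gamma^i\vartheta_i^\alpha)$. Therefore
\[
hf_i=\varphi_i(q^i)/\vartheta_i^\alpha(q^i)
\]
depends on $q^i$ alone, which is (c) with $w=1$.
\end{proof}

The field $Y$ is determined only up to a combination of the $\partial_\alpha$. This
has no effect, since none of the functions in Steps 1 and 2 depends on the
$q^\alpha$. Formula \eqref{e:t} is the same for null and non-null coordinates.

\begin{example}
Let $\K=\partial_2\otimes\partial_3+\partial_3\otimes\partial_2$, let
$\G=\partial_1\otimes\partial_1+e^{q^1}\K$, and let $\mathcal D$ be spanned by
$\partial_3$. Then $m=2$, $\Lambda_1=(0,e^{-q^1})$, and $q^2$ is null. For $S^2$
the ratio of \cite{CR} is the constant $\lambda^1=0$. The condition
$\G(\theta)=\partial_3$ gives $\theta=e^{-q^1}dq^2$, and \eqref{e:rel} reads
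$\varepsilon_2=e^{q^1}\Lambda_1$. Hence $\nu=0$, $\mu=e^{q^1}$ and
$\mu\theta=dq^2$. This is case II.
\end{example}

\section{Conformally separable webs}\label{s:conf}

Let $\K$ be a characteristic conformal Killing tensor, diagonal in orthogonal
coordinates $q^j$. Following \cite{BCR,CR}, put $\bar\G=\G/g^{nn}$. For a diagonal
conformal Killing tensor $\T$ with eigenvalues $\rho^j$, put $\bar\T=\T-\rho^n\G$.
This is a conformal Killing tensor of $\bar\G$. Its eigenvalues $\bar\rho^j$ with
respect to $\bar\G$ satisfy $\bar\rho^n=0$, and $\bar g^{nn}=1$. So \eqref{e:cke}
with $j=n$ gives $\partial_i\bar\rho^i=0$ for all $i$, and \eqref{e:cke} reduces to
\eqref{e:ke}. Thus $\bar\T$ is a Killing tensor of $\bar\G$, and $\bar\K$ is
characteristic for $\bar\G$.

The metric $\bar\G$ depends on the unknown coordinates, and it is used only in the
proof. Let $\bar\cK$ be its space of diagonal Killing tensors, with rows
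$\varphi_j$. Denoting classes by brackets, put
\[
W=\bar\cK/\R\bar\G,\qquad f_j=g^{jj}[\varphi_j],\qquad\iota(v)=\sum_jv^jf_j .
\]
Let $P$ be the span of the classes $[\bar\K_l]$, $l<p$. They are independent by our
assumption on the data.

\begin{proposition}
At each point $\iota$ induces an isomorphism $\R^n/\R\one\to W$, and
$\iota(\Lambda_l)=[\bar\K_l]$ for $l<p$. Items {\rm(b)} and {\rm(c)} of
Lemma~\ref{l:key} hold with $w=2$. Hence Theorem~\ref{t:main} holds for conformal
separation.
\end{proposition}

\begin{proof}
By \eqref{e:st} for the metric $\bar\G$,
\[
\sum_jg^{jj}\varphi_j=g^{nn}\bar\G,\qquad
\bar\T=\sum_j(\rho^j-\rho^n)\,g^{jj}\varphi_j .
\]
So $\sum_jf_j=0$ is the only linear relation among the $f_j$, and
$[\bar\T]=\sum_j\rho^jf_j$. In particular $f_i\neq0$. Equation \eqref{e:cke} for
$\K$ gives $Y\ln|g^{jj}|=a_j$ for $j\ne i$. Hence $Yf_j=a_jf_j$, and (b) follows
from $\sum_jf_j=0$. For $q=q^i$ we have $h^2f_i=\pm[\varphi_i]$, which gives (c).

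Since $\Lambda_p=\one$ spans the kernel of $\iota$, a linear relation in $\R^n$
with the coefficient of $\Lambda_p$ discarded is the same as a relation in $W$. The
proofs of Propositions~\ref{p:row} and~\ref{p:inv} and of Theorem~\ref{t:main} now
apply, with $l<p$.
\end{proof}

For $p=2$ the relation is again \eqref{e:scal}. So wherever $\beta_i$ is defined
and non-zero, $|\beta_i|^{1/n}\theta$ is closed.

\begin{example}
In Euclidean space with Cartesian coordinates $(y_1,y_2,z)$, put
$r^2=y_1^2+y_2^2+z^2$. The fields
\[
\mathbf I=(-2y_1z,\,-2y_2z,\,r^2-2z^2),\qquad\mathbf R=(-y_2,\,y_1,\,0)
\]
are the conformal Killing vectors of the tangent-spheres web. In
\cite[Section~6]{CR} the ratios of minors give no equation for the foliation
orthogonal to $\mathbf I$.

Take the single tensor $\K=\mathbf I\otimes\mathbf I+\mathbf R\otimes\mathbf R$,
with eigenvalues $0$, $r^4$, $r^2-z^2$. For this foliation $Y=\mathbf I/r^2$ and
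$\theta=dz-2z\,dr/r$. Every eigenvalue satisfies $\mathbf I\lambda=-4z\lambda$, so
$x'=(4z/r^2)\,x$. Hence $\nu=1$, $b_1=0$ and $\kappa=2z/r^2$, and we are in case
III. From $d\theta=d\ln r^2\wedge\theta$ and $Y\ln r^2=-2z/r^2$ we get
$\eta=-d\ln r^2$. Then $\exp(\int\eta)\,\theta=d(z/r^2)$, so the leaves are the
spheres $z/r^2=\mathrm{const}$.
\end{example}

\section{Conclusion}

One characteristic tensor, together with the Killing vectors in the non-orthogonal
case, gives every foliation of a separable or conformally separable web with at
most two quadratures. For generic St\"ackel systems none is needed, and each
missing Killing tensor costs exactly one order of differentiation.

The results have the following limits. They hold on an open dense set and say
nothing about singular points of the web. The number of quadratures is optimal for
the class of all systems, but a particular system may need fewer, as $S^1$ does in
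the proof of Theorem~\ref{t:two}. In the non-orthogonal case we construct the
essential coordinates, as in \cite{CR}, and not the ignorable ones. We have assumed
simple real essential eigenvalues. The extension to the St\"ackel systems with
Jordan blocks of \cite{BKM26} is not treated here.

\end{document}
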